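# Changes of primitive form and the SL(2,ℂ) action on cohomological field theories as finite-dimensional Fourier transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the total descendant potentials of two semisimple conformal Frobenius structures are related by a finite-dimensional formal Fourier transform if and only if their Stokes matrices agree. This describes the change of primitive form for every isolated hypersurface singularity, in all genera and with all descendants. For simple elliptic singularities the transform is Basalaev's SL(2,ℂ) action. We construct that action globally, on cohomology classes, for arbitrary cohomological field theories (CohFTs) with isotropic unit, and identify it with the Weil representation. We deduce a conjecture of Liu, Xu and Zhang on the inversion symmetry, and we answer Basalaev's uniqueness question within the Givental group.

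## 1. Introduction

Basalaev [B] proves two main theorems. His Theorem 3 identifies Dubrovin's fractional-linear action on WDVV solutions locally with a Givental action. Under convergence assumptions, it gives formulas for the genus $g$ potentials without descendants. His Theorem 6 says that, for simple elliptic singularities, this action describes how the Frobenius potential depends on the primitive form. He leaves open the uniqueness of the quantization and the problem of finding a class of CohFTs on which the operators can be composed.

The best related results known to me are the following.

- **Inversion.** Dunin-Barkowski, Shadrin and Spitz [DSS] found its Givental operator, and Strachan [St] found its effect in genus one. Liu, Xu and Zhang [LXZ] showed that it acts on genus zero tau functions by a Legendre transform. Their Conjecture 6.5 predicts a universal correction in all genera. They checked it in low genus, and I know of no general proof.
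- **Change of primitive form.** Milanov and Ruan [MR] treated simple elliptic singularities, and Iritani, Milanov, Ruan and Shen [IMRS] treated weighted homogeneous ones. Coates and Iritani [CI] describe an arbitrary change of opposite module by a Feynman rule in infinitely many variables, which agrees with Givental's operator.
- **Legendre-type transformations.** Yang [Y] showed that they preserve the monodromy data and identify partition functions.

So it is known that a change of primitive form is given by some quantized operator. The new results are these.

1. The operator is a finite-dimensional integral with one fixed quadratic phase, for every isolated singularity and at every point of the base. The existence of such an integral characterizes equality of Stokes matrices (Theorem 1, Corollary 2).
2. The SL(2,ℂ) action is a global action on cohomology classes, and it acts on descendants by an explicit one-dimensional integral (Theorem 3). Neither semisimplicity nor homogeneity is needed.
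3. The Liu–Xu–Zhang conjecture holds, with a closed formula in every genus (Corollary 4).
4. The quantization is unique within the Givental group (Theorem 5).

The idea that a change of polarization is a Fourier transform comes from the Calabi–Yau threefold B-model [W, ABK]. All integrals below are formal stationary phase expansions.

## 2. Setting and statements

### 2.1 Potentials

We follow [G1, G2]. Let $(V,\eta)$ be a nondegenerate quadratic space of dimension $n$. Put
$$\mathcal H=V((z^{-1}))=\mathcal H_+\oplus\mathcal H_-,\qquad \mathcal H_+=V[z],\qquad \mathcal H_-=z^{-1}V[[z^{-1}]],$$
with symplectic form $\Omega(f,f')=\operatorname{Res}\eta(f(-z),f'(z))\,dz$. The form $\Omega$ identifies $\mathcal H_-$ with the dual of $\mathcal H_+$. Points of $\mathcal H_+$ are written $q=\sum q_kz^k$.

Let $\mathsf G$ be the group of $\gamma\in\operatorname{End}(V)((z^{-1}))$ that are symplectic, meaning $\gamma^*(-z)\gamma(z)=1$. Let $\mathsf G_+$ be its polynomial elements and $\mathsf G_-$ its elements $1+S_1/z+\cdots$.

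For $S\in\mathsf G_-$, the space $S^{-1}\mathcal H_+$ is the graph of a symmetric map $W_S:\mathcal H_+\to\mathcal H_-$. Write $W_S(q,q')=\Omega(W_Sq,q')$. For a symplectic power series $R(z)$, let
$$\Delta_R=\frac{1-R^{-1}(z)R^{-1}(w)^*}{z+w},$$
regarded as a symmetric bivector and as a second order differential operator. Givental's operators are
$$(\hat S^{-1}\mathcal A)(q)=e^{W_S(q,q)/2\hbar}\mathcal A((Sq)_+),\qquad (\hat R\mathcal A)(q)=(e^{\hbar\Delta_R/2}\mathcal A)(R^{-1}q).$$

Let $M$ be a complex manifold with a local biholomorphism $t:M\to V$. A *CohFT over $M$* is a holomorphic family $\Lambda_t$ of CohFTs on $(V,\eta)$, with flat unit $\mathbf 1$ and values in even cohomology, such that
$$\partial_\xi\Lambda=D_\xi\Lambda\quad(\xi\in V),\qquad (D_\xi\Lambda)_{g,k}(v_1,\dots,v_k):=\pi_*\Lambda_{g,k+1}(v_1,\dots,v_k,\xi).\tag{1}$$
Here $\pi$ forgets the last point. We allow $M$ to be the formal neighbourhood of a point, so every CohFT gives an example by shifting.

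Let $\circ$ be the quantum product and $C$ the one-form $\xi\mapsto\xi\circ$. A *calibration* is a family $S_t\in\mathsf G_-$ with $z\,dS=CS$ and $S_1\mathbf 1=t$. Put $W_t=W_{S_t}$. Its restriction to $V$ is the Hessian of the Frobenius potential.

Let $F_g=\int\Lambda_{g,0}$ for $g\ge2$, and let $dF_1=\int\Lambda_{1,1}$. The ancestor potential $\mathcal A_t$ is the partition function of $\Lambda_t$, a formal series centred at $q=-z\mathbf 1$. The total descendant potential is $\mathcal D_t=e^{F_1(t)}\hat S_t^{-1}\mathcal A_t$.

### 2.2 Semisimple Frobenius manifolds

Consider a conformal Frobenius manifold with Euler field $E$, charge $\hat c$ and $\mu=1-\hat c/2-\nabla E$. Call $t$ *tame* if $E\circ_t$ has distinct eigenvalues $u_i$, and put $u=\operatorname{diag}(u_i)$. We use four known facts.

**(F1)** [D2] Near a tame point, the system
$$z\,dY=CY,\qquad (z\partial_z+z^{-1}E\circ{}+\mu)Y=0\tag{2}$$
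has a formal solution $\mathsf R_te^{u/z}$, where $\mathsf R_t:\mathbb C^n[[z]]\to V[[z]]$ is symplectic. It is unique up to the signs of its columns. For an admissible line there are unique solutions $Y_\pm$ with this asymptotic expansion as $z\to0$ in two sectors covering $\mathbb C^*$. On the two overlaps they differ by the Stokes matrix $\Sigma$ and by its transpose.

**(F2)** [G1, T] Let $\mathcal T$ be the product of $n$ Witten–Kontsevich tau functions. The operators $\hat R$ are defined on $\mathcal T$ and its transforms, and they compose as a group action. Over the tame locus there is a unique homogeneous CohFT with the given Frobenius structure, and $\mathcal A_t\propto\hat{\mathsf R}_t\mathcal T$. Here $\propto$ means equality up to a nonzero factor independent of $q$ and $\hbar$. The choice of signs does not matter.

Expand $\log\mathcal A_t$ in $\hbar$ and $q_0$. Each coefficient is a finite graph sum. By the dilaton equation for $\mathcal T$, apart from the term $-\frac1{24}\log\det(q_1\circ_t)$, each coefficient has the form
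$$Q_t(q_1,\dots,q_l)/\det(q_1\circ_t)^m.\tag{3}$$
Here $Q_t$ is a polynomial, and $l$, $m$, $\deg Q_t$ are bounded independently of $t$.

Call $y\in z\mathcal H_+$ *admissible* if $y_1$ is invertible for $\circ_t$. By (3), we may expand $\mathcal A_t$ at any admissible $y$, and hence $\mathcal D_t$ at $(S_t^{-1}y)_+$. The genus zero part of $\log\mathcal A_t$ vanishes to third order at $y$.

**(F3)** Let $M$ be the base of a miniversal unfolding of an isolated hypersurface singularity. Each primitive form gives a generically semisimple conformal Frobenius structure, whose product and Euler field do not depend on the form [Sa].

The Stokes matrix does not depend on the form either: $\Sigma+\Sigma^T$ is the normalized symmetric intersection matrix of a distinguished basis of vanishing cycles. This is the combination of Saito's formula for the intersection form [Sa, §3] with [D2, §5].

The Taylor coefficients of $\log\mathcal A_t$ at $-z\mathbf 1$ extend holomorphically to all of $M$ [M].

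**(F4)** By Mumford's formula [FP], a scalar series $\exp\sum a_kz^{2k-1}$ acts on CohFTs with unit as multiplication by $\exp\sum b_ka_k\operatorname{ch}_{2k-1}(\mathbb E)$. Here $\mathbb E$ is the Hodge bundle and the $b_k$ are nonzero constants. Moreover $\int_{\overline{\mathcal M}_{k,1}}\psi_1^{k-1}\operatorname{ch}_{2k-1}(\mathbb E)\ne0$ [F].

### 2.3 Finite-dimensional Fourier transforms

Put $\beta(f)=\frac12\Omega(f_-,f_+)$. For $\gamma\in\mathsf G$ define
$$X_\gamma=\mathcal H/(\mathcal H_-\cap\gamma^{-1}\mathcal H_-),\qquad K_\gamma(f)=\beta(\gamma f)-\beta(f).$$
If $m\in\mathcal H_-\cap\gamma^{-1}\mathcal H_-$, replacing $f$ by $f+m$ adds $\frac12\Omega(m,f)$ to both $\beta(f)$ and $\beta(\gamma f)$. So $K_\gamma$ is a quadratic form on $X_\gamma$.

There are two projections $X_\gamma\to\mathcal H_+$, namely $q=f_+$ and $\tilde q=(\gamma f)_+$. The fibres of $\tilde q$ have dimension
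$$r(\gamma)=\dim(\gamma^{-1}\mathcal H_-)_+ .$$
This is finite, because $\gamma^{-1}$ contains only finitely many positive powers of $z$.

Let $\mathcal D=\exp\sum\hbar^{g-1}\mathcal F_g$ be centred at $f_+$. Suppose $f$ is a nondegenerate critical point of $K_\gamma+\mathcal F_0$ on its fibre, with Hessian $h$. Define
$$(\mathbb F_\gamma\mathcal D)(\tilde q)=\frac{(\det h)^{1/2}}{(-2\pi\hbar)^{r(\gamma)/2}}\int_{\text{fibre over }\tilde q}e^{K_\gamma/\hbar}\,\mathcal D(q)\tag{4}$$
by stationary phase. It is a series of the same type, centred at $(\gamma f)_+$.

### 2.4 Results

In the first two statements, tildes refer to the second structure. Both spaces of flat vector fields are identified isometrically with $(V,\eta)$.

**Theorem 1.** *Let a connected, simply connected manifold $M$ carry two calibrated conformal Frobenius structures with the same generically semisimple product and the same Euler field. The following are equivalent.*

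*(i) At some tame point the Stokes matrices agree, for a suitable choice of the signs in (F1).*

*(ii) There is $\gamma\in\mathsf G$ such that $\tilde{\mathcal D}_t\propto\mathbb F_\gamma\mathcal D_t$ for all tame $t$. That is, $\mathbb F_\gamma$ takes each admissible expansion of $\mathcal D_t$ to a multiple of one of $\tilde{\mathcal D}_t$.*

**Corollary 2.** *For any two primitive forms of any isolated hypersurface singularity, there is $\gamma\in\mathsf G$ such that $\tilde{\mathcal D}_t\propto\mathbb F_\gamma\mathcal D_t$ at every point of the base, semisimple or not.*

*Normalize both calibrations to be $1$ at the origin. Then $\gamma\in\mathsf G_+$, the bivector $\Delta_\gamma$ has rank $r(\gamma)$, and the Frobenius potentials are related by*
$$\tilde W_t(\gamma v,\gamma v')=W_t\big((1-\Delta_\gamma W_t)^{-1}v,\,v'\big),\qquad v,v'\in\mathcal H_+.\tag{5}$$

*If the singularity is weighted homogeneous, then $r(\gamma)\le\sum_\lambda\min(\dim\mathcal H_+^\lambda,\dim\mathcal H_-^\lambda)$, where $\mathcal H^\lambda_\pm$ are the eigenspaces of $z\partial_z+\mu$.*

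For the remaining statements assume $\eta(\mathbf 1,\mathbf 1)=0$, as in [B]. Choose a hyperbolic pair $e_1=\mathbf 1,e_n$, with orthogonal complement $V'$, and write $t=t^1e_1+t'+t^ne_n$. Put $\epsilon=\eta(\mathbf 1,\cdot)=dt^n$ and $Nv=\epsilon(v)\mathbf 1$. For $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbb C)$ put
$$j=ct^n+d,\qquad s=\frac cj,\qquad \phi_A(t)=\Big(t^1+\frac s2\eta(t',t')\Big)e_1+\frac{t'}j+\frac{at^n+b}j\,e_n .$$
Define $\rho(A)\in\mathsf G$ to be the identity on $V'$ and
$$\rho(A)e_n=ae_n-cze_1,\qquad \rho(A)e_1=de_1-bz^{-1}e_n.$$
This is the matrix $A$ in the basis $(e_n,-ze_1)$, so $\rho$ is a homomorphism. Using the action of $R$-matrices on classes [PPZ, §2], define
$$(A\Lambda)_{\phi_A(t),g,k}(d\phi_Av_1,\dots,d\phi_Av_k)=j^{2g-2}\big((1-szN).\Lambda_t\big)_{g,k}(v_1,\dots,v_k).\tag{6}$$
Tildes now refer to $A\Lambda$.

**Theorem 3.** *Let $\Lambda$ be any CohFT over $M$.*

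*(a) $A\Lambda$ is a CohFT over $\{j\ne0\}\subset M$, with flat coordinates $\phi_A(t)$. Moreover $B(A\Lambda)=(BA)\Lambda$ wherever the left side is defined.*

*(b) Put $\chi=\int\Lambda_{1,1}(\mathbf 1)$. With a suitable additive constant in $\tilde F_1$, as functions on $M$,*
$$\tilde F_1=F_1+\Big(\frac n{24}-\frac12\Big)\log j,\qquad \tilde F_g=j^{2g-2}\Big(F_g-\delta_{g,2}\frac{s\chi^2}2\Big)\quad(g\ge2).$$

*(c) Each calibration of $\Lambda$ induces one of $A\Lambda$, compatibly with composition. Put $x=q_0^1$ and $\tilde x=\tilde q_0^1$. Relate the other variables by*
$$\tilde q_k'=q_k',\qquad \begin{pmatrix}\tilde q^n_k\\-\tilde q^1_{k+1}\end{pmatrix}=A\begin{pmatrix}q^n_k\\-q^1_{k+1}\end{pmatrix}\qquad(k\ge0).$$
*Then for $c\neq0$,*
$$j^{-n/24}\,\tilde{\mathcal D}_t(j^{-2}\hbar,j^{-1}\tilde q)=\frac1{\sqrt{-2\pi c\hbar}}\int\exp\Big(\frac{a\tilde x^2-2x\tilde x+d\,x^2}{2c\hbar}\Big)\,\mathcal D_t(\hbar,q)\,\mathrm dx .\tag{7}$$

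By the dilaton equation, the left side of (7) is just $\tilde{\mathcal D}_t$ continued along the ray through its centre.

The potential called $F^A$ in [B] is the Frobenius potential of $A^{-1}\Lambda$. Part (a) shows that convergence of the transformed theory is automatic. Part (b) also corrects [B, Theorem 3(b)], which omits the dilaton term $n/24$ and assumes $\chi=0$.

**Corollary 4 (Liu–Xu–Zhang conjecture).** *Let $A=\begin{pmatrix}0&-1\\1&0\end{pmatrix}$ and $t^n\ne0$. Let $\mathcal F=\hbar\log\mathcal D_t$, and let $\tilde{\mathcal F}$ be $\hbar$ times the logarithm of the left side of (7). Let $\mathcal F^L=\mathcal F-x\partial_x\mathcal F$, regarded as a function of $\tilde x=\partial_x\mathcal F$ and the other variables $\tilde q$. Put $w=\partial_{\tilde x}^2\tilde{\mathcal F}$. Then, up to a constant multiple of $\hbar$,*
$$\mathcal F^L-\tilde{\mathcal F}=-\frac\hbar2\log w+\sum_{g\ge2}\hbar^gG_g,\qquad G_g=\sum_\Gamma\frac{(-w)^{-\#\mathrm{edges}(\Gamma)}}{|\operatorname{Aut}\Gamma|}\prod_{v\in\Gamma}\partial_{\tilde x}^{\operatorname{val}(v)-2}w .$$
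*The sum runs over connected bridgeless graphs with first Betti number $g$ and all valences at least $3$.*

Thus $G_g$ does not depend on the theory. For example,
$$G_2=\frac{w''}{8w^2}-\frac{(w')^2}{12w^3}.$$

To state uniqueness, take a CohFT, its formal family, and the calibration equal to $1$ at $t=0$. For symplectic $R\in1+z\operatorname{End}(V)[[z]]$, there is a unique factorization over $\mathbb C[[t]]$
$$RS_t^{-1}=\tilde S_t^{-1}R_t,$$
where $\tilde S_t=1+O(z^{-1})$ and $R_t$ has no negative powers of $z$. Then $t\mapsto\tilde t=\tilde S_1\mathbf 1$ is the change of flat variables induced by Givental's action [G2].

Following the quantization conditions of [B], say that $R$ *quantizes* the map $t^n\mapsto t^n/(1+ct^n)$ if $\tilde t^n=t^n/(1+ct^n)$ for every CohFT on $(V,\eta,\mathbf 1)$. These maps and the affine maps generate all fractional-linear maps.

**Theorem 5.** *The quantizations of $t^n\mapsto t^n/(1+ct^n)$ are exactly the series $e^{\theta(z)}(1-czN)$ with $\theta$ an odd scalar series. So they differ only by the Hodge twists of (F4).*

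*Suppose quantizations $R^c$ satisfy the $SL_2$ relations $R^cR^{c'}=R^{c+c'}$ and $\rho(T)R^c\rho(T)^{-1}=R^{c/\lambda^2}$ for $T=\operatorname{diag}(\lambda,\lambda^{-1})$. Then $R^c=1-czN$.*

## 3. Two properties of the transform

**Lemma 6.** *If $\tilde{\mathcal D}\propto\mathbb F_\gamma\mathcal D$, then $\gamma^{-1}$ maps the graph of $d\tilde{\mathcal F}_0$ into the graph of $d\mathcal F_0$.*

*Proof.* We have $d\beta_f(f')=\Omega(f_-,f'_+)-\frac12\Omega(f,f')$. With $p=f_-$ and $\tilde p=(\gamma f)_-$, this gives
$$dK_\gamma=\Omega(\tilde p,d\tilde q)-\Omega(p,dq).$$
So $f$ is critical on its fibre exactly when $d\mathcal F_0-p\in\mathcal H_-$ is orthogonal to $\gamma^{-1}\mathcal H_-$, that is, when it lies in $\mathcal H_-\cap\gamma^{-1}\mathcal H_-$. Each critical point therefore has a representative with $p=d\mathcal F_0$. For this representative, the critical value $\tilde{\mathcal F}_0$ has differential $\tilde p$. ∎

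**Proposition 7.** *Let $\tilde S\gamma=RS$ with $S,\tilde S\in\mathsf G_-$ and $R\in\mathsf G_+$. Let $\mathcal A$ be centred at $y\in\mathcal H_+$, with genus zero part vanishing to third order there. Then the transform below is defined at the point $S^{-1}y$, and*
$$\mathbb F_\gamma\hat S^{-1}\mathcal A=\hat{\tilde S}{}^{-1}\hat R\mathcal A,\qquad r(\gamma)=\operatorname{rank}\Delta_R .$$

*Proof.* First let $S=\tilde S=1$. The Lagrangian subspace $R^{-1}\mathcal H_-$ is the graph of the symmetric map
$$\Delta:\mathcal H_-\to\mathcal H_+,\qquad \Delta p=-R^{-1}(Rp)_+.$$
On the generating series $p=\sum_kvw^k(-z)^{-k-1}=-v/(z+w)$ we get
$$\Delta p=\frac{1-R^{-1}(z)R(-w)}{z+w}\,v.$$
Since $R(-w)=R^{-1}(w)^*$, this says $\Delta=\Delta_R$.

Every $f\in\mathcal H$ decomposes as
$$f=R^{-1}\tilde q+m,\qquad m=p+\Delta p,\quad p=f_-,\quad \tilde q=(Rf)_+.\tag{8}$$
Since $\Omega(Rm,\tilde q)=\Omega(p,R^{-1}\tilde q)$, we obtain
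$$K_R(f)=\tfrac12\Omega(Rm,\tilde q)-\tfrac12\Omega(p,R^{-1}\tilde q+\Delta p)=-\tfrac12\Omega(p,\Delta p).$$
Thus $q$ identifies the fibre over $\tilde q$ with $R^{-1}\tilde q+\operatorname{im}\Delta$. The phase is a nondegenerate quadratic form on $\operatorname{im}\Delta$, with inverse Hessian $-\Delta$. By the third order vanishing, $y$ is a nondegenerate critical point. Wick's theorem now gives $\mathbb F_R\mathcal A=\hat R\mathcal A$.

In general, $K_S(f)$ depends only on $f_+$. Evaluating it on $S^{-1}\mathcal H_+$ gives
$$\beta(f)-\beta(Sf)=\tfrac12W_S(f_+,f_+).$$
The same holds for $\tilde S$. Therefore
$$K_\gamma(f)+\tfrac12W_S(q,q)=\beta(\gamma f)-\beta(Sf)=\tfrac12W_{\tilde S}(\tilde q,\tilde q)+K_R(Sf).$$
Since $S$ and $\tilde S$ preserve $\mathcal H_-$, the map $f\mapsto Sf$ is an isomorphism $X_\gamma\to X_R$. It takes the fibre over $\tilde q$ to the fibre over $(\tilde S\tilde q)_+$, and $(Sf)_+=(Sq)_+$. This linear change of variables gives $\mathbb F_\gamma\hat S^{-1}\mathcal A=\hat{\tilde S}{}^{-1}\mathbb F_R\mathcal A$. ∎

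## 4. Stokes matrices and primitive forms

### Proof of Theorem 1

**(i) ⇒ (ii).** The first step is the classical Riemann–Hilbert argument behind Schlesinger transformations (compare [D2]).

Work near the given tame point. Since the Stokes matrices agree, the matrices $\tilde Y_\pm Y_\pm^{-1}$ glue to a holomorphic function $R_t(z)$ on $\mathbb C^*$. It is asymptotic to $\tilde{\mathsf R}_t\mathsf R_t^{-1}$ at $0$. Hence it is entire and symplectic.

The function $R_t$ transforms the first system (2) into the second. Both systems are Fuchsian at $z=\infty$, so $R_t$ has polynomial growth and is a polynomial. If its leading term is $R_mz^m$, the $z$-equation gives $mR_m=R_m\mu-\tilde\mu R_m$. So $m$ is bounded independently of $t$.

Put $\gamma=\tilde S_t^{-1}R_tS_t\in\mathsf G$. Since $z\,dR_t=\tilde CR_t-R_tC$, we have $d\gamma=0$. Now define $R_t=\tilde S_t\gamma S_t^{-1}$ on all of $M$. Its coefficients are holomorphic. By the identity theorem, it lies in $\mathsf G_+$ and intertwines the two systems (2) everywhere.

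In particular $R_t(0)$ intertwines $C$ and $\tilde C$. Invertible elements are the cyclic vectors for multiplication, so $R_t$ preserves admissibility.

At every tame point, uniqueness in (F1) gives $\tilde{\mathsf R}_t=R_t\mathsf R_t$ up to signs. By (F2),
$$\tilde{\mathcal A}_t\propto\hat R_t\mathcal A_t.\tag{9}$$
Proposition 7 gives (ii).

**(ii) ⇒ (i).** At an admissible centre, the tangent space to the graph of $d\mathcal F_0$ is $S_t^{-1}\mathcal H_+$. By Lemma 6, the inverse of $R_t:=\tilde S_t\gamma S_t^{-1}$ maps $\mathcal H_+$ into itself. So $R_t\in\mathsf G_+$.

Proposition 7 then gives (9) at an admissible centre, and hence identically by (3). Thus $P=\tilde{\mathsf R}_t^{-1}R_t\mathsf R_t$ satisfies $\hat P\mathcal T\propto\mathcal T$.

Since $\gamma$ is constant, the first equation of (2) gives $z\,dP=[du,P]$. Comparing powers of $z$ shows inductively that every coefficient of $P$ is diagonal and constant. After changing signs, $P=\operatorname{diag}(e^{\theta_i(z)})$ with each $\theta_i$ odd.

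Suppose some $\theta_i$ is nonzero, with lowest term of degree $2k-1$. By (F4), the $i$-th factor of $\hat P\mathcal T$ has $\langle\tau_{k-1}\rangle_k\ne0$. For $\mathcal T$ this correlator vanishes by dimension, a contradiction.

So $P=1$ and $\tilde{\mathsf R}_t=R_t\mathsf R_t$. The polynomial $R_t$ therefore intertwines the two systems (2), and $R_tY_\pm$ has the same asymptotics as $\tilde Y_\pm$. Hence $\tilde Y_\pm=R_tY_\pm$, and the Stokes matrices agree. ∎

### Proof of Corollary 2

By (F3), condition (i) holds. The proof above gives $\gamma$, and gives $R_t\in\mathsf G_+$ for every $t$.

The Taylor coefficients of (3) at $-z\mathbf 1$ extend holomorphically over $M$, by (F3). Multiplying by $\det(q_1\circ_t)^m$ shows that the polynomials $Q_t$ extend too. So $\mathcal A_t$ has an expansion at every admissible centre, for every $t$. The third order vanishing and (9) persist by continuity. Proposition 7 gives the first assertion.

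With normalized calibrations, $\gamma$ is the value of $R_t$ at the origin, so $\gamma\in\mathsf G_+$. It maps the graph of $W_t$ onto the graph of $\tilde W_t$. For $f=q+W_tq$, the decomposition (8) gives $\gamma^{-1}\tilde q=(1-\Delta_\gamma W_t)q$, and the map $q\mapsto\tilde q$ is bijective. Also
$$\tilde W_t(\tilde q,\gamma v')=\Omega(\gamma f,\gamma v')=W_t(q,v').$$
This proves (5).

In the weighted homogeneous case, $E$ vanishes at the origin. On the Jacobi algebra $T_0M$, both $\mu$ and $\tilde\mu$ are minus the trace-free part of the linearization of $E$, so they agree. Both counits are supported in the one-dimensional top degree, so the two metrics there are proportional. After rescaling one primitive form, we may take $V=T_0M$ for both structures.

By (2), $\gamma$ commutes with $z\partial_z+\mu$. Its eigenspace $(\gamma^{-1}\mathcal H_-)_+^\lambda$ is a subspace of $\mathcal H_+^\lambda$ and a quotient of $\mathcal H_-^\lambda$. This gives the bound. ∎

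**Comparison with [B, Theorem 6].** In the weighted homogeneous case, $\gamma(0)$ is a degree zero isometry commuting with multiplication, so it is $\pm1$. For a simple elliptic singularity the spectrum of $\mu$ lies in $[-\frac12,\frac12]$, with simple endpoints. Hence
$$\pm\gamma=1-czN=\rho\begin{pmatrix}1&0\\c&1\end{pmatrix}.$$
This recovers Basalaev's theorem, now in all genera and with descendants. For $v=v'=\mathbf 1$, formula (5) reads $\tilde t^n=t^n/(1+ct^n)$.

For weighted homogeneous singularities with $\hat c\ne1$, his action cannot relate non-proportional primitive forms. Indeed, the conformal factor $(1+ct^n)^{-2}$ would have to be $E$-invariant, while $Et^n=(1-\hat c)t^n$. Such singularities can have moduli of primitive forms [LLS], so the larger group $\mathsf G$ is needed.

## 5. Proof of Theorem 3

### 5.1 The action on classes

We have $N^2=0$ and $N\mathbf 1=0$. So in the graph sum for $L=(1-szN).\Lambda$, each leg carries $1+s\psi N$, each edge carries $-s\,\mathbf 1\otimes\mathbf 1$, and there is no translation term.

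Treat $s$ as a free parameter for now. By [PPZ, §2], $L$ is a CohFT with flat unit, and these operations form a one-parameter group. Each $L_{g,k}$ is polynomial in $s$, and $\partial_sL=\delta L$, where
$$
\begin{aligned}
(\delta L)_{g,k}(v)={}&\sum_i\epsilon(v_i)\,\psi_i\,L_{g,k}(v_i\to\mathbf 1)-\tfrac12\iota_*L_{g-1,k+2}(v,\mathbf 1,\mathbf 1)\\
&-\tfrac12\sum\iota_*\big(L_{g_1}(v_I,\mathbf 1)\boxtimes L_{g_2}(v_J,\mathbf 1)\big).
\end{aligned}
$$
Here $v_i\to\mathbf 1$ means replacing the $i$-th argument, $\iota$ denotes the gluing maps, and the last sum runs over ordered stable splittings. The same operator appears in the holomorphic anomaly equation of Oberdieck and Pixton [OP].

Let $\delta'_L$ be the linearization of $\delta$ at $L$. For $\xi\in V$ put
$$\Gamma_\xi v=\epsilon(\xi)v+\epsilon(v)\xi-\eta(\xi,v)\mathbf 1,$$
$$(H_\xi L)_{g,k}(v)=(2g-2)\epsilon(\xi)L_{g,k}(v)+\sum_iL_{g,k}(v_i\to\Gamma_\xi v_i).$$

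**Lemma 8.** *For every CohFT $L$ with flat unit,*
$$D_\xi\delta L=\delta'_L(D_\xi L)+H_\xi L,\qquad H_\xi\delta L=\delta'_L(H_\xi L)+2\epsilon(\xi)\,\delta L.$$

*Proof.* Push $(\delta L)_{g,k+1}(v,\xi)$ forward by $\pi$. There are three contributions besides $\delta'_L(D_\xi L)$.

- The last leg gives $\epsilon(\xi)\pi_*(\psi_{k+1}\pi^*L_{g,k}(v))=(2g-2+k)\epsilon(\xi)L_{g,k}(v)$.
- For $i\le k$, the difference $\psi_i-\pi^*\psi_i$ is the divisor where the points $i$ and $k+1$ collide. It gives $\epsilon(v_i)L_{g,k}(v_i\to\xi)$.
- The splittings destabilized by $\pi$ have a rational component carrying just $i$ and $k+1$. They give $-\eta(v_i,\xi)L_{g,k}(v_i\to\mathbf 1)$.

These add up to $H_\xi L$.

For the second identity, note that $\Gamma_\xi\mathbf 1=0$ and $\epsilon(\Gamma_\xi v)=2\epsilon(\xi)\epsilon(v)$. This settles the leg terms. In each boundary term, $2g-2$ exceeds the sum of $2g_v-2$ over the vertices by $2$. This settles the others. ∎

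Apply the lemma to $L=(1-szN).\Lambda_t$, and put
$$\Theta=D_\xi L-\partial_\xi L-sH_\xi L+s^2\epsilon(\xi)\,\delta L .$$
Lemma 8 gives $\partial_s\Theta=\delta'_L\Theta$, and (1) gives $\Theta|_{s=0}=0$. Induction on powers of $s$ gives $\Theta=0$.

Now substitute $s=c/j$, so that $\partial_\xi s=-s^2\epsilon(\xi)$. With $\partial_\xi$ now denoting the total derivative, we obtain
$$D_\xi L=\partial_\xi L+sH_\xi L.\tag{10}$$

The map $U=j\,d\phi_A$ is given by
$$
\begin{gathered}
Ue_1=je_1,\qquad Uv=v+c\,\eta(t',v)e_1\quad(v\in V'),\\
Ue_n=j^{-1}\Big(e_n-ct'-\frac{c^2}2\eta(t',t')e_1\Big).
\end{gathered}\tag{11}
$$
It is an isometry. So $\phi_A^*\eta=j^{-2}\eta$ and $d\phi_A\mathbf 1=\mathbf 1$. The classes $j^{2g-2}L_{g,k}$ form a CohFT with unit $\mathbf 1$ for the metric $j^{-2}\eta$.

The Levi-Civita connection of $j^{-2}\eta$ is $\tilde\nabla_\xi=\partial_\xi-s\Gamma_\xi$. Hence, by (10),
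$$\tilde\nabla_\xi(j^{2g-2}L_{g,k})=j^{2g-2}(\partial_\xi L+sH_\xi L)_{g,k}=j^{2g-2}(D_\xi L)_{g,k}.$$
This is (1) for $A\Lambda$.

For the group law, write $j_B$ for the factor of $B$ evaluated at $\phi_A(t)$. On $TM$, the operator $N$ of the metric $j_A^{-2}\eta$ is $j_A^{-2}N$. Rescaling the metric and classes as above commutes with the $R$-matrix action. So $B(A\Lambda)$ has the form (6), with factor $j_Aj_B$ and parameter
$$\frac{c_A}{j_A}+\frac{c_B}{j_Bj_A^2}.$$
We have $j_Aj_B=j_{BA}$. The logarithmic derivative of this identity shows that the parameter is $c_{BA}/j_{BA}$. The same two identities give $\phi_B\phi_A=\phi_{BA}$. This proves (a).

### 5.2 Primary potentials

The degree zero part of $L_{1,1}(\mathbf 1)$ is $n$. Hence
$$\int(\delta L)_{1,1}(v)=\Big(\frac n{24}-\frac12\Big)\epsilon(v).$$
Since $s\epsilon=d\log j$, this gives the formula for $\tilde F_1$. It also shows that $\chi$ does not depend on $s$.

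For $g\ge2$, each term of $\int(\delta L)_{g,0}$ involves the integral of a class pulled back by a forgetful map, and so vanishes, with one exception. The splitting $2=1+1$ contributes $-\chi^2/2$. This proves (b).

### 5.3 Descendants

**Lemma 9.** *Let $S\in\mathsf G_-$ and $t=S_1\mathbf 1$, and suppose $j\ne0$. Put $R_t=U(1-szN)$. Then $\tilde S=R_tS\rho(A)^{-1}$ lies in $\mathsf G_-$, and $\tilde S_1\mathbf 1=\phi_A(t)$.*

*Proof.* The symplectic condition gives $S_1^*=S_1$ and $S_2+S_2^*=S_1^2$. So $\epsilon(S_1v)=\eta(t,v)$ and $\epsilon(S_2\mathbf 1)=\frac12\eta(t,t)$. We also have
$$\rho(A)^{-1}e_n=de_n+cze_1,\qquad \rho(A)^{-1}e_1=ae_1+bz^{-1}e_n.$$
Expanding $P=(1-szN)S\rho(A)^{-1}$ gives
$$
\begin{aligned}
Pv&=v-s\,\eta(t',v)e_1+O(z^{-1})\qquad(v\in V'),\\
Pe_n&=je_n+ct'-\tfrac{cs}2\eta(t',t')e_1+O(z^{-1}),\\
Pe_1&=\tfrac1je_1+z^{-1}\Big[(at^n+b)e_n+at'+\Big(\tfrac{t^1}j-\tfrac{as}2\eta(t',t')\Big)e_1\Big]+O(z^{-2}).
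\end{aligned}
$$
Applying (11) to the displayed terms gives $v$, $e_n$ and $e_1+z^{-1}\phi_A(t)$, respectively. ∎

Now let $S=S_t$ be a calibration. Then
$$z\,d\tilde S\,\tilde S^{-1}=z\,dR_t\,R_t^{-1}+R_tCR_t^{-1}.\tag{12}$$
The left side has no positive powers of $z$, and the right side has no negative powers. So both equal $UCU^{-1}$. By (6) in type $(0,3)$, the map $d\phi_A$ preserves products, so $UCU^{-1}=\tilde C$. Thus $\tilde S$ is a calibration of $A\Lambda$. It is compatible with composition because $\mathsf G_+\cap\mathsf G_-=1$.

Integrating (6) against $\psi$-classes gives
$$\tilde{\mathcal A}_t(j^{-2}\hbar,j^{-1}q)=(\hat R_t\mathcal A_t)(\hbar,q).$$
This rescaling commutes with $\hat{\tilde S}{}^{-1}$. So Proposition 7 and part (b) give
$$\tilde{\mathcal D}_t(j^{-2}\hbar,j^{-1}\tilde q)=j^{n/24-1/2}\,(\mathbb F_{\rho(A)}\mathcal D_t)(\tilde q).$$

It remains to write out the integral. The map $\rho(A)$ preserves the plane $\{xe_1-pz^{-1}e_n\}$ and acts on it by $(\tilde p,\tilde x)=(ap+bx,\ cp+d\,x)$. On the symplectic complement it preserves the polarization and gives the substitution in (c). So the fibre coordinate is $x$, and
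$$K_{\rho(A)}=\tfrac12(\tilde p\tilde x-px)=\frac{a\tilde x^2-2x\tilde x+d\,x^2}{2c}.$$
The Hessian is $h=d/c+W_t(\mathbf 1,\mathbf 1)=j/c$. Substituting in (4) gives (7). ∎

## 6. Proof of Corollary 4

Apply Theorem 3 to $A\Lambda$ and $A^{-1}$, and rescale. Suppressing the other variables, we get
$$e^{\mathcal F(x)/\hbar}\propto\hbar^{-1/2}\int e^{(\tilde{\mathcal F}(\xi)+x\xi)/\hbar}\,\mathrm d\xi .$$
Differentiating in $x$ shows that $\tilde x=\partial_x\mathcal F$ is the expectation value of $\xi$. Substituting $\xi=\tilde x+y$ gives
$$e^{\mathcal F^L(\tilde x)/\hbar}\propto\hbar^{-1/2}\int e^{(\tilde{\mathcal F}(\tilde x+y)+xy)/\hbar}\,\mathrm dy,\qquad \langle y\rangle=0.$$

We now use the standard argument for the effective action [J]. Up to a constant, the logarithm of the right side is $\tilde{\mathcal F}/\hbar-\frac12\log w$ plus a sum over connected graphs with the following weights:

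- an edge has weight $-\hbar/w$;
- a vertex of valence $k\ge3$ has weight $\partial_{\tilde x}^{k-2}w/\hbar$;
- a univalent vertex has weight $(\partial_{\tilde x}\tilde{\mathcal F}+x)/\hbar$.

The last numerator is $O(\hbar)$, so each order in $\hbar$ is a finite sum.

Deleting the $b$ bridges of a connected graph leaves $b+1$ pieces. So the graph sum equals the sum over graphs with a marked piece, minus the sum over graphs with a marked bridge. Summing over everything beyond a bridge that is marked, or that leaves the marked piece, produces the factor $\langle y\rangle=0$. Only bridgeless graphs remain. They have no univalent vertices, and this gives the formula. ∎

**Why this proves [LXZ, Conjecture 6.5].** The conjecture concerns a semisimple conformal Frobenius manifold with $Et^n=(1-\hat c)t^n$. It compares the Legendre transform of the free energy of its topological deformation with the free energy of the inverted manifold. It asserts that the difference is a series of differential expressions in $w$ (there called $\hat w^n$) that do not depend on the manifold.

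Let $\Lambda$ be the homogeneous CohFT of (F2). Homogeneity means that $\Lambda_{g,k}$ has weight $(g-1)\hat c+k$ for $\operatorname{Lie}_E$ plus the complex cohomological degree. The tensors $\epsilon$ and $\mathbf 1$ have weights $1-\hat c$ and $-1$. So each term of $\delta$ raises the weight by $1-\hat c$, which is also the weight of $j=t^n$.

By (6), $(A\Lambda)_{g,k}$ therefore has weight $(g-1)(2-\hat c)+k$. By uniqueness in (F2), $A\Lambda$ is the homogeneous CohFT of the inverted manifold.

Our change of times is that of [LXZ, §3]. So is our calibration, because $\epsilon(\tilde Sv)=j^{-1}\epsilon(S\rho(A)^{-1}v)$.

Finally, the free energies of the topological deformation are the genus $g$ parts of Givental's potential, written in jet variables [DZ, §3.10]. The jets of the topological solution are coordinates on the big phase space. So Corollary 4 is an identity between functions of jets, as conjectured.

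## 7. Proof of Theorem 5

The proof of Lemma 9 works over $\mathbb C[[t]]$. It shows that $1-czN$ is a quantization. Scalar series are central and do not change $\tilde S_t$, so all the stated series are quantizations.

Conversely, let $R$ be a quantization. By Lemma 9, replacing $R$ by $(1+czN)R$ reduces us to the case $\tilde t^n=t^n$. We must show that $R$ is scalar.

Write $R_t=U(1+r_1z+\cdots)$. Then $U$ is an isometry, equal to $1$ at $t=0$. Equation (12) holds here too. Comparing powers of $z$ gives
$$z\,d\tilde S\,\tilde S^{-1}=d\tilde S_1=UCU^{-1},\qquad U^{-1}dU=[C,r_1].\tag{13}$$

Put $\nu=U^{-1}\mathbf 1$. The first equation gives $\partial_\xi\tilde t^n=\eta(\nu\circ\nu,\xi)$. Hence $\nu\circ\nu=\mathbf 1$. Since $\nu(0)=\mathbf 1$, it follows that $\nu=\mathbf 1$.

Apply the second equation of (13) to $\mathbf 1$. This gives $r_1\xi=\xi\circ r_1\mathbf 1$, so $r_1$ is a multiplication operator. Hence $dU=0$ and $U=1$. The first equation now gives $\tilde S_t=S_t$. So $S_tRS_t^{-1}=R_t$ has no negative powers of $z$.

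Take any orthonormal basis $f_1,\dots,f_n$ with all $\epsilon(f_i)\ne0$. The vectors $\epsilon(f_i)f_i$ are the idempotents of a semisimple Frobenius algebra on $(V,\eta,\mathbf 1)$. Its topological field theory has $S_t=e^{t\circ/z}$. Writing $R=\sum R_kz^k$, we get
$$S_tRS_t^{-1}=\sum_{k,m}\frac{z^{k-m}}{m!}\operatorname{ad}(t\circ)^mR_k .$$
Separating degrees in $t$ gives $\operatorname{ad}(t\circ)^{k+1}R_k=0$. Since $\operatorname{ad}(t\circ)$ is diagonalizable, $R_k$ commutes with every $t\circ$. So $R_k$ is diagonal in the basis $(f_i)$.

Such bases are dense among all orthonormal bases. Hence every non-isotropic vector is an eigenvector of $R_k$, and $R_k$ is scalar. The symplectic condition gives $R=e^{\theta}$ with $\theta$ odd.

For the last assertion, write $R^c=e^{\theta_c}(1-czN)$. The first relation gives $\theta_{2c}=2\theta_c$, and the second gives $\theta_{2c}=\theta_c$. So $\theta_c=0$. ∎
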